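\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Which Newton polygons give simple quantum curves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum curve is simple if it has finitely many $\hbar$-corrections. For nondegenerate spectral curves of genus zero, we determine the Newton polygons for which the topological recursion always produces a simple quantum curve. After a natural completion, they are the polygons without interior points and three families of trapezoids. For any other polygon, every operator annihilating the wave-function diverges in $\hbar$, unless the residues of $y\,dx$ lie on a fixed algebraic hypersurface. This extends the simplicity theorem of Bouchard and Eynard to new polygons and proves a converse. It also shows that their theorem needs a further hypothesis over $x=\infty$.
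\end{abstract}

\maketitle

\section{Introduction}

The topological recursion \cite{EO} attaches to a spectral curve a formal wave-function, which is expected to solve a quantization of the curve. The main theorem of Bouchard and Eynard \cite{BE} concerns smooth affine curves whose Newton polygon has no interior point. It makes two assertions: the quantum curve exists, and it is \emph{simple}, meaning polynomial in $\hbar$.

Existence has since been extended to generic curves of any genus \cite{EGMO}, with coefficients that are formal in $\hbar$; see also \cite{GZ}. Less is known about simplicity. It holds for curves of hypergeometric type \cite{IKT} and for several families obtained by Laplace transform \cite{We,HS}, and it is quoted in \cite[\S2.3]{HS} for all curves of genus zero. On the other hand, the quantum curve of \cite{IS} contains a divergent solution of the first Painlev\'e equation. The purpose of this paper is to separate these two behaviours.

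\subsection{Topological recursion and wave-function}

A \emph{spectral curve} will be a pair $x,y\in\C(z)$ generating $\C(z)$, with $r=\deg x\geq2$. Its equation is $P(x,y)=0$. Put $\omega=y\,dx=dS$. Let $\beta_1,\dots,\beta_\nu$ be the poles of $\omega$. Their residues form a vector
\[
\theta\in\Theta=\{\theta_1+\dots+\theta_\nu=0\}\subset\C^\nu .
\]
For $p\in\mathbb P^1$ write $v(p)=(\ord_px,\ord_py)$.

\begin{defin}\label{d:nd}
A spectral curve is \emph{nondegenerate} if:
\begin{enumerate}
\item each $v(\beta_i)$ is primitive, and $y^a/x^b$ takes different values at poles of $\omega$ with the same vector $(a,b)$;
\item every ramification point of $x$ other than the $\beta_i$ is a simple zero of $dx/x$ at which $y$ is holomorphic and $dy\neq0$, and its fibre contains no $\beta_i$.
\end{enumerate}
\end{defin}

Such a curve may have any number of singular points. Let $R$ be the set of ramification points in (2). Let $W_{g,n}$ be the differentials of the topological recursion with residues at $R$, where $W_{0,1}=\omega$ and $W_{0,2}=dz_1dz_2/(z_1-z_2)^2$. By (1), residues at the ramified $\beta_i$ would contribute nothing. For a base point $b\notin R$ the wave-function is
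\begin{equation}\label{e:psi}
\psi_b(z)=\frac{e^{S(z)/\hbar}}{(z-b)\sqrt{x'(z)}}\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_b^z\!\cdots\!\int_b^zW_{g,n},
\end{equation}
where $n\geq1$, and $z-b$ is omitted if $b=\infty$. It differs from the wave-function of \cite{BE} by a constant and a rational function of $x$.

\subsection{Quantum curve}

Put $\hat y=\hbar\,d/dx$.

\begin{defin}
We call $\psi_b$ \emph{simple} if it is annihilated by a nonzero operator that is polynomial in $x$, $\hat y$ and $\hbar$. We call it \emph{convergent} if it is annihilated by a nonzero polynomial in $x$ and $\hat y$ whose coefficients are convergent series in $\hbar$.
\end{defin}

As in \cite{HS}, the classical limit need only contain $P$ as a factor. A simple quantum curve in the stricter sense of \cite[Def.~1.1]{BE} makes $\psi_b$ simple, so our negative results apply to that notion as well.

\subsection{Main result}

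Set $e_+=(1,0)$, $e_0=(0,1)$ and $e_-=(-1,2)$. For a nondegenerate curve, list the vectors $v(\beta_i)$, one $e_+$ for every other zero of $x$, one $e_-$ for every other pole of $x$, and as many $e_0$ as make the sum zero. These vectors, counted with multiplicity, are the inward normals of a lattice polygon $\Delta$, the \emph{completed Newton polygon}. It is the Newton polygon of the curve obtained by moving the zeros of $\omega$ outside $R$ into general position.

We call $\Delta$ \emph{cyclic} if all the normals but two are $\pm e$, for a single $e\in\{e_0,e_+,e_-\}$, and the two others belong to poles of $\omega$. Equivalently, one of $x$, $y$, $x^2y$ equals $z^\ell$ in a coordinate for which $0$ and $\infty$ are poles of $\omega$. Cyclic polygons are trapezoids or triangles, and they can have arbitrarily many interior points.

\begin{thm}\label{t:main}
Consider the nondegenerate spectral curves with completed Newton polygon $\Delta$.
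\begin{enumerate}
\item[(a)] If $\Delta$ has no interior lattice point, or is cyclic, then $\psi_b$ is simple for every curve and every base point.
\item[(b)] Otherwise there is a nonzero homogeneous polynomial $F_\Delta$ on $\Theta$ such that, for every curve with $F_\Delta(\theta)\neq0$, no $\psi_b$ is convergent.
\end{enumerate}
\end{thm}

The condition in (b) holds on a Zariski dense set of curves, and it involves only the residues. It is automatic for $\nu=1$, and for $\nu=2$ it holds whenever $\theta\neq0$.

The examples of Section~\ref{s:ex} show that the statement cannot be simplified. The hypersurface in (b) is needed. So is the completion: the curve $x^7y^2=1+x$ is admissible in the sense of \cite{BE}, and its wave-functions are not convergent.

Definition~\ref{d:nd} leaves out Bessel-type and higher ramification points, which \cite{BE} allows. For polygons that force such points we prove the following.

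\begin{thm}\label{t:all}
Let $\Delta$ be any lattice polygon, with primitive inward normals $v_1,\dots,v_N$ counted with multiplicity. Assume that
\begin{equation}\tag{$*$}
\text{no $N-2$ of the $v_i$ are parallel, and the list is not of the form $u,u,v,v,w,w$.}
\end{equation}
Define the $W_{g,n}$ by the local recursion of \cite{BE13} at all ramification points, and assume that they are symmetric. Then $\psi_{\beta_1}$ is not simple for a very general rational curve with Newton polygon $\Delta$.
\end{thm}

Two cases remain open. We do not classify the simple curves on the hypersurface $F_\Delta=0$, and we do not treat polygons that violate $(*)$ and carry no nondegenerate curve.

\subsection{Outline and strategy}

Section~2 shows that, in case (b), a curve can be deformed with fixed residues until one of three model curves splits off. Section~3 rewrites the recursion as a linear problem. Section~4 proves that convergence persists under deformations with fixed residues. Section~5 constructs the simple quantum curves, shows that the three models diverge, and proves the theorems.

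Several ingredients are borrowed. Section~3 is a formal version of the Airy parametrix method \cite{DKMVZ}, combined with the loop equations of \cite{BeE,BBE}. It recovers, in the form we need, the linear system of \cite{EGMO}, the determinantal formulas of \cite{KP} and an upper bound like that of \cite{BEG}. The scaling limit at a cusp goes back to \cite[\S8]{EO}, and the use of the Laplace transform follows \cite{ABDKS,We,HS}.

\section{The geometry}

\subsection{Families of spectral curves}

Given primitive vectors $v_i=(a_i,b_i)$, $1\leq i\leq N$, with sum zero, consider the curves
\begin{equation}\label{e:par}
x=c\prod_i(z-z_i)^{a_i},\qquad y=c'\prod_i(z-z_i)^{b_i}.
\end{equation}
Put $s(a,b)=a+b$. In a completed polygon, the normals with $s\leq0$ are those of the poles of $\omega$. The others are $e_0,e_\pm$ and have $s=1$. The normals span the plane, since otherwise one of $x,y,xy,x^2y$ would be constant. Hence some normal has $s<0$.

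For a completed polygon, let $\PP$ be the smooth irreducible variety of parameters $(c,c',z_i)$ such that $cc'\neq0$ and each $z_i$ with $s(v_i)\leq0$ differs from all the other $z_j$. The residues define a morphism $\rho:\PP\to\Theta$. The nondegenerate curves with polygon $\Delta$ form a Zariski open subset $\PP^\circ$.

The involution $(x,y)\mapsto(1/x,-x^2y)$ preserves $\omega$, the $W_{g,n}$, nondegeneracy, simplicity and convergence. It exchanges $e_+$ and $e_-$.

\subsection{Cusps}

For a variation of \eqref{e:par} put $\eta=\delta y\,dx-\delta x\,dy$. This form is unchanged by reparametrization, and $\eta/xy$ has at most simple poles, at the $z_i$. The next lemma uses a tangent space argument of the kind found in \cite{AC}.

\begin{lem}\label{l:cusp}
Assume $(*)$. The curves \eqref{e:par} with distinct $z_i$ for which $dx/x$ and $dy/y$ have a common zero $p$ form an irreducible hypersurface $\CC$. At a general point of $\CC$:
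\begin{enumerate}
\item the forms $\eta/xy$ of vectors tangent to $\CC$ are all the forms that vanish at $p$ and have at most simple poles at the $z_i$;
\item $p$ is unique and is an ordinary cusp, and the other zeros of $dx/x$ are simple and differ from the $z_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=\infty$. The condition becomes $\sum z_iv_i=0$. It forces $z_i=z_j$ only if the other $N-2$ vectors are parallel. So $\CC$ is nonempty and irreducible, of dimension $N-2$ modulo $PGL_2$.

Suppose its general member covers its image with degree $d\geq2$. Since the $v_i$ are primitive, the image has the form \eqref{e:par} with $N'=N/d\geq3$ points. Counting parameters gives $N-2\leq(N'-1)+(2d-2)$, that is, $(d-1)(N'-2)\leq1$. Then $d=2$ and $N'=3$, contrary to $(*)$.

Thus $P$ determines the parameters up to $PGL_2$ and relabelling. Normalize a vertex coefficient of $P$ to be $1$. At a general point, a nonzero tangent vector to $\CC/PGL_2$ then has $\delta P\neq0$ on the curve. Since $\delta P=-P_y\eta/dx$, it has $\eta\neq0$. The forms in (1) are the sections of a line bundle of degree $N-3\geq1$, so (1) follows by comparing dimensions.

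At every point, this bundle has sections vanishing to order exactly $0$ and exactly~$1$. Order $0$ shows that $p$ is the only common zero, and is a simple one. Order $1$ rules out the remaining degeneracies, as follows.

Near $p$, one of $x,y$ is a constant plus $w^2$, for a local coordinate $w$. If the other had no $w^3$ term along $\CC$, then no $\eta$ would have a term $w^2dw$.

At another zero of $dx/x$, one of $y^{\pm1}$ is a local coordinate. Varying at fixed $y$ gives $\eta=-\delta x\,dy$. If this zero were multiple along $\CC$, or equal to some $z_i$ along $\CC$, then every $\delta x$ would be critical there.
\end{proof}

\subsection{Model curves}

The \emph{model curves} are, for $u\neq0$,
\[
\mathrm I:\ (z^2-2u,\ z^3-3uz),\qquad \mathrm I':\ (z^3-3uz,\ z^2-2u),\qquad \mathrm{II}:\ (z+u/z,\ z^2).
\]
Their weights $(p,q)$ are $(2,3)$, $(3,2)$ and $(1,2)$. We say that a family holomorphic in $\epsilon$ \emph{degenerates to a model} if, in a suitable affine coordinate $z=\epsilon w$,
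\begin{equation}\label{e:deg}
x=x_0+\epsilon^p\bigl(x_*(w)+O(\epsilon)\bigr),\qquad y=y_0+\lambda x+\epsilon^q\bigl(y_*(w)+O(\epsilon)\bigr).
\end{equation}
Here $x_0,y_0,\lambda$ do not depend on $w$, and $(x_*,y_*)$ is a model up to an affine change of each function. We also require that the remaining points of $R$ stay away from $z=0$ and from the $\beta_i$, and that at $\epsilon=0$ they are still simple, with $y$ holomorphic and $dy\neq0$.

\begin{prop}\label{p:geom}
Let $\Delta$ be a completed polygon that has an interior point and is not cyclic. After possibly applying the involution, there is a smooth irreducible locally closed hypersurface $\CC\subset\PP$ dominating $\Theta$, such that every arc transverse to $\CC$, with parameter $\epsilon^2$, degenerates to a model.
\end{prop}

\begin{proof}
Suppose first that $(*)$ holds. Take the general part of the hypersurface of Lemma~\ref{l:cusp}, with the cusp at $z=0$. Transversality means that the variation of $(x',y')(0)$ is not proportional to $(x'',y'')(0)$. Taylor expansion gives \eqref{e:deg}, with model I if $x''(0)\neq0$ and with model $\mathrm I'$ otherwise.

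The residues of $\eta$ are the variations of the $\theta_i$. By Lemma~\ref{l:cusp}(1), $\eta$ is subject only to $\ord_{z_i}\eta\geq s(v_i)-1$ and to vanishing at the cusp. Start from a form with simple poles at the $\beta_i$ and prescribed residues. Adding a multiple of $dz/(z-z_i)^2$, where $s(v_i)<0$, makes it vanish at the cusp. So $\CC$ dominates $\Theta$.

Suppose next that the normals are $u,u,v,v,w,w$. The values of $s$ are $1,1,-2$ or $1,0,-1$. Primitivity gives $|\det(u,v)|=1$ in both cases. So $\Delta$ has no interior point, and this case does not occur.

Finally, suppose that all the normals except $v,v'$ are $\pm w$, with $s(w)\geq0$. Then $\Delta$ lies in a strip of lattice width $|\det(w,v)|=|\det(w,v')|$, which must be at least $2$. As $\Delta$ is not cyclic, we may assume $s(v)=1$. If $s(w)=0$, the width is $1$. If only $-w$ occurs, say $l$ times, then $v+v'=lw$ and $s(v')\in\{0,1\}$. In that case either $|\det(v,v')|=1$, or $\{v,v'\}=\{e_+,e_-\}$ and $l=2$, and the width is again $1$. So $w$ occurs, and $\{w,v\}=\{e_+,e_-\}$.

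By the involution we may take $w=e_+$. In a suitable coordinate $y=z^2$ and $x=f(z)/z$, where $f$ has $k\geq1$ zeros and $l$ poles in $\C^*$. The vector $v'=(1-k+l,-2)$ is primitive and belongs to a pole, so $k-l$ is even and nonnegative.

Let $\CC$ be the general part of the locus where one chosen zero of $f$ reaches $0$. On a transverse arc $x=(1+\kappa\epsilon^2/z)f_1(z)$, with $\kappa\neq0$ at $\epsilon=0$. The function $f_1$ is general with $k-1$ zeros and $l$ poles, and has odd order at $\infty$. So its critical points in $\C$ are simple, and $f_1(0)f_1'(0)\neq0$. This gives model II. Since $k-1\geq l-1$, the residues of $f_1$ at its $l$ poles can be varied freely, so $\CC$ dominates $\Theta$.
\end{proof}

\begin{lem}\label{l:fibre}
In the situation of Proposition~\ref{p:geom}, let $\theta$ lie outside a suitable proper subvariety of $\Theta$. Then $\rho^{-1}(\theta)$ is smooth, and each of its components meets $\CC$ transversally in at least one point.
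\end{lem}

\begin{proof}
Let $\Theta'$ be the normalization of $\Theta$ in the algebraic closure of $\C(\Theta)$ in $\C(\PP)$. Then $\rho$ factors as $\PP\to\Theta'\to\Theta$. The first map has irreducible general fibre and the second is finite. So $\CC$ dominates $\Theta'$, and meets every component of a general fibre of $\rho$. Generic smoothness of $\rho$ and of $\rho|_\CC$ gives the rest.
\end{proof}

\section{Topological recursion}

\subsection{A linear problem}

Let $a\in R$, with local involution $\sigma$. Define a local coordinate $\xi$ by $S-\sigma^*S=\frac43\xi^3$. Then $X=\xi^2$ is a local coordinate on the $x$-line. The Airy equation $\hbar^2\partial_X^2f=Xf$ has a formal solution with
\[
f=e^{2\xi^3/3\hbar}\xi^{-1/2}\alpha_0(\hbar/\xi^3),\qquad \hbar\partial_Xf=e^{2\xi^3/3\hbar}\xi^{1/2}\alpha_1(\hbar/\xi^3).
\]
The series $\alpha_i$ have constant term $1$, and their $k$th coefficients are $O(C^kk!)$. The Wronskian gives
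\begin{equation}\label{e:wr}
\alpha_0(u)\alpha_1(-u)+\alpha_0(-u)\alpha_1(u)=2 .
\end{equation}

A \emph{half-form} is a meromorphic section of $\mathcal O(-1)$, written $\phi(z)\sqrt{dz}$.

\begin{defin}
Let $D$ be a divisor supported off $R$. Let $\M(D)$ be the set of series $\phi=\sum_{k\geq0}\hbar^k\phi_k$ of half-forms such that $\operatorname{div}\phi_k\geq-D$ off $R$ and, near each $a\in R$,
\begin{equation}\label{e:loc}
\phi=(g_0\alpha_0+g_1\xi\alpha_1)\sqrt{d\xi},\qquad g_0,g_1\in\C\{X\}[[\hbar]].
\end{equation}
\end{defin}

We identify $\phi$ with $\chi=e^{S/\hbar}\phi/\sqrt{dx}$. Condition \eqref{e:loc} says that $e^{-(S+\sigma^*S)/2\hbar}\chi$ is a combination of $f$ and $\hbar\partial_Xf$ with coefficients holomorphic in $x$. Hence $\bigcup_D\M(D)$ is stable under $\hat y$ and under rational functions of $x$ regular on $x(R)$. In a family with parameter $t$ and constant residues, $\partial_tS$ at fixed $x$ is rational in $z$. So the union is also stable under $\hbar\partial_t$ at fixed $x$.

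\begin{lem}\label{l:rh}
The rank of $\M(D)$ over $\C[[\hbar]]$ is at most $\max(\deg D,0)$. If $D\geq0$, any principal parts along $D$ belong to exactly one $\phi\in\M(D)$. If these do not depend on $\hbar$, then $\phi_k=O(C^kk!)$ for $k\geq1$, locally uniformly off $R$ and in the parameters.
\end{lem}

\begin{proof}
The lowest nonzero coefficient of $\phi$ is holomorphic on $R$, so it is a section of $\mathcal O(\deg D-1)$. This bounds the rank.

Let $T$ multiply the even and odd parts of $\phi/\sqrt{d\xi}$ by $\alpha_0$ and $\alpha_1$ respectively, at each $a\in R$. Let $\Pi$ send germs at $R$ to the half-form with the same principal parts and no other pole. It is well defined because $H^0=H^1=0$ for $\mathcal O(-1)$. Condition \eqref{e:loc} reads $\Pi T^{-1}\phi=0$. If $\phi^\circ$ has the prescribed principal parts and no other pole, the problem is therefore equivalent to
\[
\phi=\phi^\circ+\Pi(1-T^{-1})\phi .
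\]
Since $T=1+O(\hbar)$, there is a unique solution.

Now let the operators act on $L^2$ of small circles around $R$. The series $\sum\hbar^kT_k$ with $\sum\|T_k\|\delta^k/k!<\infty$ form a Banach algebra. In it $T\to1$ as $\delta\to0$, locally uniformly in the parameters. The Neumann series gives the bound.
\end{proof}

\subsection{The differential system}\label{s:sys}

Until the end of Section~4, we apply a M\"obius transformation to $x$, keeping $\omega$, so that the fibre $\{p_1,\dots,p_r\}$ over $\infty$ is unramified and contains no $\beta_i$. This changes neither the $W_{g,n}$ nor $\M(D)$, and it multiplies $\chi$ by a rational function of $x$.

Write $\phi^*$ for $\phi$ with $\hbar$ replaced by $-\hbar$. If $\phi$ and $\tilde\phi$ satisfy \eqref{e:loc}, then by \eqref{e:wr} the sum of $\phi\tilde\phi^*/dX$ over the two sheets at $a$ is $g_0\tilde g_1^*+g_1\tilde g_0^*$. So the points of $R$ create no poles in the trace $\sum_{\rm sheets}\phi\tilde\phi^*/dx$.

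Let $\phi_i\in\M(p_i)$ satisfy $\phi_i/\sqrt{dx}=1$ at $p_i$. The trace of $\phi_i\phi_j^*/dx$ has no poles, so it equals $\delta_{ij}$. Let $\Psi(x)$ be the matrix whose $(i,j)$ entry is $\chi_i$ on the $j$th sheet. Then $\Psi^{-1}$ is the transpose of $\Psi^*$. The entries of
\[
A=\hbar\,\partial_x\Psi\,\Psi^{-1},\qquad B=\hbar\,\partial_t\Psi\,\Psi^{-1}
\]
are again traces, where $B$ is defined in families with constant residues. They are therefore rational in $x$, with coefficients in $\C[[\hbar]]$ and poles only at the $x(\beta_i)$. Moreover $A=O(x^{-2})$ at $\infty$, and the eigenvalues of $A|_{\hbar=0}$ are the branches of $y$.

\subsection{Rewriting the wave-function}

Put
\[
K(z,w)=\frac{\sum_i\phi_i(z)\phi_i^*(w)}{x(z)-x(w)} .
\]
Since $\Psi^{-1}\Psi=1$, the only pole of $K$ off $R$ is $\sqrt{dz}\sqrt{dw}/(z-w)$. So $K(\cdot,w)$ generates $\M(w)$.

\begin{prop}\label{p:K}
Up to a constant, $\psi_b=e^{S/\hbar}K(z,b)/\sqrt{dx}$. On the $j$th sheet,
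\begin{equation}\label{e:W1}
\sum_{g\geq0}\hbar^{2g}W_{g,1}=(\Psi^{-1}A\Psi)_{jj}\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $W_1$ be $\omega/\hbar$ plus the regular part of $K$ on the diagonal. It equals $(\Psi^{-1}\Psi')_{jj}\,dx$. For $n\geq2$ let
\[
W_n=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\ \prod_iK(z_i,z_{\pi(i)}).
\]
We use the following form of the boson--fermion correspondence \cite[\S\S4--5]{Zh}, \cite[\S3.1]{ABDKS}. For any kernel equal to $\sqrt{dz}\sqrt{dw}/(z-w)$ plus a regular part, the forms $\tilde W_n=W_n-\delta_{n1}\omega/\hbar-\delta_{n2}W_{0,2}$ are regular on the diagonals, and
\[
K(z,w)=\frac{\sqrt{dz}\sqrt{dw}}{z-w}\exp\sum_{n\geq1}\frac1{n!}\int_w^z\!\cdots\!\int_w^z\tilde W_n .
\]
It remains to show that $W_n=\sum_g\hbar^{2g-2+n}W_{g,n}$.

Near $a\in R$, the two columns of $\Psi$ belonging to $z,\sigma z$ are $G\Psi_a$, and the corresponding rows of $\Psi^{-1}$ are $\Psi_a^{-1}\tilde G$. Here $\Psi_a$ is the $2\times2$ Airy matrix times $e^{(S+\sigma^*S)/2\hbar}$, and $G$, $\tilde G$, $\Psi_a'\Psi_a^{-1}$ are holomorphic in $x$.

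Take a set $J$ of general points. Form the matrix of values of $K$ on $\{z,\sigma z\}\cup J$, trivialized by $\sqrt{dx}$, with $W_1$ on the diagonal. Up to transposition, conjugating it by the exponentials $e^{S/\hbar}$ and by $\Psi_a\oplus1$ makes it holomorphic at $x(a)$. So its determinant is holomorphic, even after a constant is added to the first two diagonal entries. Taking connected parts, we find that
\begin{gather*}
W(z,J)+W(\sigma z,J)=O(1)\,dx,\\
W(z,\sigma z,J)+\sum_{J_1\uplus J_2=J}W(z,J_1)W(\sigma z,J_2)=O(1)\,dx^2 .
\end{gather*}
The series $\sum_g\hbar^{2g-2+n}W_{g,n}$ satisfy the same loop equations \cite{EO}.

Suppose the two families first differ at order $\hbar^m$, by $\delta(z,J)$. Combine the first equation at order $\hbar^m$ with the second at order $\hbar^{m-1}$. This gives $(\omega-\sigma^*\omega)\,\delta(z,J)=O(1)\,dx^2$. So $\delta$ is holomorphic in $z$ on $R$, hence on $\mathbb P^1$, and it vanishes.
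\end{proof}

We will test convergence on the series
\[
H=\sum_{g\geq1}H_g\hbar^{2g-1},\qquad H_g=\frac{W_{g,1}}{dz}(\beta_1).
\]
It is the regular part of $K(z,\beta_1)$ at $\beta_1$. By Lemma~\ref{l:rh}, the holomorphic functions $H_g$ satisfy
\begin{equation}\label{e:gev}
|H_g|\leq C^g(2g)!\qquad\text{locally uniformly on }\PP^\circ .
\end{equation}

\section{Pole analysis}

Let $\K$ be the field of formal Puiseux series in $\hbar$. Let $\Bbbk\subset\K$ be either the algebraic closure of $\C(\hbar)$ or the field of convergent Puiseux series. All three fields are algebraically closed, and $\Bbbk$ is the fixed field of $\Aut(\K/\Bbbk)$. By taking common left multiples of Galois conjugates, we see that $\psi_b$ is simple, respectively convergent, exactly when a nonzero operator over $\Bbbk(x)$ annihilates it.

\subsection{Formal solutions at the poles}

Fix $c=x(\beta_i)$ and put $\zeta=(x-c)^{1/e}$ with $e=2\cdot r!$. Let $r_j$ be the ramification index of the $j$th sheet over $c$. Let $V_j$ be the singular part of $S$ on that sheet, logarithm included, and put $V=\operatorname{diag}(V_j)$. By Definition~\ref{d:nd}, the nonzero $V_j$ have pairwise different leading terms, and the sheets with $V_j=0$ are unramified.

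Up to a constant diagonal factor, $\Psi=\Phi e^{V/\hbar}$ with $\Phi\in GL_r(\K((\zeta)))$, and
\begin{equation}\label{e:Phi}
\hbar\Phi'=A\Phi-\Phi V' .
\end{equation}
Since the $\phi_i$ are holomorphic over $c$,
\begin{equation}\label{e:val}
\text{column $j$ of $\Phi$ and row $j$ of $\Phi^{-1}$ are }O\bigl((x-c)^{(1-r_j)/2r_j}\bigr).
\end{equation}
The exponent here is greater than $-1/2$.

\begin{lem}\label{l:desc}
If one $\psi_b$ is annihilated by a nonzero operator over $\Bbbk(x)$, then $gAg^{-1}$ has entries in $\Bbbk(x)$ for some $g\in GL_r(\K)$. Conversely, if such a $g$ exists, every $\psi_b$ is annihilated by a nonzero operator over $\Bbbk(x)$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:K}, $\psi_b$ is a $\K$-linear combination of the $\chi_i$, up to a factor in $\C(x)$. This gives the converse.

The differential module $M=\bigoplus_i\K(x)\chi_i$ is irreducible. Indeed, a submodule would reduce modulo $\hbar$ to a subspace of $\C(x)^r$ stable under $A|_{\hbar=0}$, whose characteristic polynomial is irreducible.

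By hypothesis $M$ is a quotient of a module defined over $\Bbbk(x)$. An irreducible operator over $\Bbbk(x)$ stays irreducible over $\K(x)$, since a factorization could be specialized by the Nullstellensatz. Thus $M\cong M_0\otimes\K(x)$ for a module $M_0$ over $\Bbbk(x)$. So $\Aut(\K/\Bbbk)$ acts on $M$, commuting with $\partial_x$.

An element $\sum f_i\chi_i$ lies in $E=\bigoplus\K\chi_i$ exactly when the row $f$ is regular at every $c\in\K\cup\{\infty\}$. We express this condition without using the basis. At a nonsingular point, it says that every homomorphism of differential modules from $M$ to Laurent series sends the element to a power series. At $c=x(\beta_i)$, it says that for each $j$, every homomorphism to $e^{V_j/\hbar}\K((\zeta))$ sends the element to $e^{V_j/\hbar}O((x-c)^{(1-r_j)/2r_j})$. This follows from \eqref{e:val} and $f=(f\Phi)\Phi^{-1}$.

These conditions are permuted by $\Aut(\K/\Bbbk)$. So $E$ is stable, and it has a basis in $M_0$. That basis gives $g$.
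\end{proof}

\subsection{Deformations with fixed residues}

\begin{thm}\label{t:prop}
Let a curve in $\PP^\circ$ depend holomorphically on $t\in(\C^d,0)$, with constant residues. If some $\psi_b$ is convergent at $t=0$, then $H$ converges for all $t$ near $0$.
\end{thm}

\begin{proof}
We expand everything over $\K[[t]]$. After multiplying $\Psi$ on the left by a diagonal matrix, we may assume that $B(\infty)=0$. Let $U$ be the finite list formed by the coefficients of $A$ and, at each pole $c$, the coefficients of $\Phi$ up to a large order $L$.

\emph{Step 1: $U$ determines the remaining coefficients.} Write $\Phi=\Phi_LG$, where $\Phi_L$ is the truncation. For large $L$ we have $G=1+O(\zeta)$, and \eqref{e:Phi} gives
\[
\hbar G_{ij}'-(V_i'-V_j')G_{ij}=(EG)_{ij},\qquad E=\Phi_L^{-1}(A\Phi_L-\hbar\Phi_L')-V'=O(1).
\]
The operator on the left strictly lowers the order in $\zeta$. Its leading coefficient on $\zeta^n$, $n\geq1$, is either the leading coefficient of $V_j'-V_i'$, or $n\hbar/e$ plus a constant. Neither vanishes at $t=0$. So the equation determines the coefficients of $G$ recursively.

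Call a function of $(t,\hbar,U)$ \emph{allowed} if it is a quotient of polynomials in $\hbar$ and $U$ with coefficients holomorphic in $t$, whose denominator at $(0,\hbar,U(0))$ is nonzero in $\K$. The leading coefficient of $\det\Phi$ is a unit by \eqref{e:val}. So every coefficient of $\Phi^{\pm1}$ is an allowed function.

\emph{Step 2: a closed system.} Let a dot denote $\partial_{t_k}$ at fixed $\zeta$, and let $B$ be the corresponding matrix. Then
\[
\hbar\dot\Phi=(B+\dot cA)\Phi-\Phi\dot V,\qquad \hbar\,\partial_{t_k}A=\hbar B'+[B,A].
\]
The matrix $\dot V$ contains no logarithm. By \eqref{e:val}, $\dot\Phi\Phi^{-1}$ has order greater than $-1$ in $x-c$. So the principal part of $B$ at $c$ can be read off from $\Phi\dot V\Phi^{-1}-\dot cA$, and these principal parts determine $B$. Hence each $\partial_{t_k}U$ is an allowed function. So is $H$, by \eqref{e:W1} on a sheet through $\beta_1$.

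\emph{Step 3: initial values.} Let $\Bbbk$ be the convergent field, and take $g$ from Lemma~\ref{l:desc} at $t=0$. The solutions of \eqref{e:Phi} for $gA(0)g^{-1}$ form a finite-dimensional space stable under $\Aut(\K/\Bbbk)$. So there is an invertible solution over $\Bbbk$.

This solution equals $g\Phi(0)C$, where $\hbar C'=[V',C]$. A nonzero complex multiple of $1/\hbar$ is not a rational number, so $C$ is constant and $C_{ij}=0$ unless $V_i=V_j$. Thus $C$ mixes only sheets with $V_j=0$. For all $t$, replace $A,B,\Phi$ by $gAg^{-1},gBg^{-1},g\Phi C$. This preserves the arguments of Steps 1 and 2 and the value of $H$. We may therefore assume that $U(0)$ has entries in $\Bbbk$.

\emph{Step 4: the maximum principle.} Write $\hbar=\tau^m$, so that $U(0)$ is meromorphic in $\tau$. Choose $\tau_0>0$ such that, for $0<|\tau|\leq\tau_0$, the vector $U(0)$ is holomorphic and the denominators of Step 2 do not vanish. Apply Cauchy's existence theorem along lines through $t=0$. It shows that the Taylor coefficients of $H=\sum h_\alpha(\tau)t^\alpha$ satisfy $|h_\alpha|\leq C_1\delta^{-|\alpha|}$ on the circle $|\tau|=\tau_0$, for some $C_1,\delta>0$.

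Differentiating the system shows that each $h_\alpha$ is holomorphic on the punctured disc and meromorphic at $0$. Its Laurent series is $\sum_g\partial^\alpha H_g(0)\hbar^{2g-1}/\alpha!$, which has no negative powers. So $h_\alpha$ is holomorphic on the whole disc, and the bound holds there. Hence $H$ is holomorphic in $(t,\tau)$ near the origin.
\end{proof}

\section{Quantum curves}

We return to the original coordinate $x$. By Lemma~\ref{l:desc}, it is enough to prove Theorem~\ref{t:main}(a) for one base point.

\subsection{Polygons without interior points}

\begin{prop}
If $\Delta$ has no interior point, then $\psi=\psi_{\beta_1}$ is simple.
\end{prop}

\begin{proof}
We will find an operator in a finite-dimensional space that depends only on $\Delta$. By continuity, we may then assume that the $z_i$ are distinct. In that case $\Delta$ is the Newton polygon of $P$, and the curve is smooth in the toric surface of $\Delta$. Put $m_k=\min_\Delta\langle v_k,\cdot\rangle$ and $s_k=s(v_k)$. The form $dx/P_y$ has order $s_k-1-m_k$ at $z_k$ and is regular elsewhere. The polygon has $N$ lattice points, and $-\sum m_k=2\operatorname{Area}\Delta=N-2$ by Pick's formula.

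Put $\vartheta=x\hat y$ and $m=\min_\Delta(2j-i)\leq0$. For $(i,j)\in\Delta$, quantize $x^iy^j$ as
\[
L_{ij}=\begin{cases}\hat y^{\,j-i}\vartheta^i&\text{if }i\leq j,\\ x^{i-j}\vartheta^{j-n}(\vartheta+\hbar)\cdots(\vartheta+n\hbar)&\text{if }i>j,\end{cases}
\]
where $n=\max(0,m+i-j)\leq j$.

We claim that $L_{ij}\psi\in\M(\beta_1-\sum m_kz_k)$. At a pole of $\omega$, this holds because $\vartheta$ lowers the order by at most $-s_k$. At points of type $e_0$ or $e_+$, the operator is regular and $m_k=0$. At a point of type $e_-$, $\psi$ is a series in positive powers of $1/x$, and the last $n$ factors kill $x^{-1},\dots,x^{-n}$. This proves the claim. By Lemma~\ref{l:rh} the module has rank at most $N-1$. So some nonzero $L=\sum c_{ij}L_{ij}$, with $c_{ij}\in\C[[\hbar]]$, annihilates $\psi$.

Let $\zeta$ be a local coordinate at a pole $z_k$ of $\omega$, and write
\[
\psi^{-1}\circ L\circ\psi=\sum_{n\geq1}\gamma_n(\zeta\partial_\zeta)^n .
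\]
Then $\gamma_n=O(\zeta^{m_k-s_k})$. For $a_k\neq0$, this follows from $\psi^{-1}\circ\vartheta\circ\psi=O(\zeta^{s_k})+O(1)\,\zeta\partial_\zeta$. For $v_k=(0,-1)$ we have $m_k=-r$, and it follows because $L\psi=0$ forces the coefficient of $\hat y^r$ to vanish at $z_k$.

Let $\psi^0$ be the prefactor in \eqref{e:psi}. Since $\psi^0/\psi$ is a holomorphic unit at $z_k$, we get $L\psi^0/\psi^0=O(\zeta^{m_k-s_k+1})$. In other words,
\[
\frac{L\psi^0}{\psi^0}\,\frac{dx}{P_y}\quad\text{is regular at every pole of }\omega .
\]
These are linear equations for the $c_{ij}$, with coefficients polynomial in $\hbar$ of degree at most $r$. At $\hbar=0$ they say that $\sum c_{ij}x^iy^j\,dx/P_y$ is regular on all of $\mathbb P^1$, because $s_k=1$ at the remaining $z_k$. Then $\sum c_{ij}x^iy^j\in\C P$.

So the system has rank exactly $N-1$ over $\C(\hbar)$. By Cramer's rule, $L$ can be normalized to be polynomial in $\hbar$ of bounded degree, with classical limit $P$.
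\end{proof}

\subsection{Cyclic polygons}

\begin{prop}
If $\Delta$ is cyclic, then $\psi_\infty$ is simple.
\end{prop}

\begin{proof}
If $x=z^\ell$, then $R$ is empty and $\psi_\infty=e^{S/\hbar}/\sqrt{x'}$. Its derivatives span at most $r$ dimensions over $\C(x,\hbar)$.

By the involution, it remains to treat $y=z^\ell$. We may assume $\ell\geq2$, since otherwise $\Delta$ has no interior point. Let $\chi(z)$ be the formal saddle point expansion at $u=z$ of
\[
\int e^{F/\hbar}\,u^{(\ell-1)/2}\,du,\qquad F=x(z)y(u)-\int^ux\,dy .
\]
The critical value is $S(z)$ and the Hessian is $-x'y'$. Up to a constant, therefore,
\[
\chi=\frac{e^{S/\hbar}}{\sqrt{x'}}\Bigl(1+\sum_{k\geq1}\hbar^kf_k(z)\Bigr).
\]
The $f_k$ are rational, and can have poles only on $R$, at $0$ and $\infty$, and at the poles of $x$.

Let $\zeta$ be a local coordinate at one of these points other than those of $R$. Substitute $\zeta(u)=\zeta(z)(1+v)$. Then $F-S=\zeta^{-m}F_1(\zeta,v)$, where $F_1$ is holomorphic and $\partial_v^2F_1(0,0)\neq0$. Here $m=-s\geq0$ at $0$ and $\infty$, and $m=0$ at the other poles of $x$, which are simple. The measure is a power of $\zeta$ times a holomorphic unit. So the $f_k$ are regular at these points.

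At a point of $R$ the phase has a fold. By \cite{CFU}, a holomorphic change of variable turns it into $\frac12(S+\sigma^*S)+Xv-v^3/3$. Integration by parts then gives \eqref{e:loc}. Thus $\chi\in\M(\infty)$, and $\chi$ is a constant multiple of $\psi_\infty$.

Finally, $\hat y^k\chi$ is the same integral with an extra factor $u^{\ell k}$. The de Rham cohomology of this rank one connection on the punctured $u$-line is finite-dimensional over $\C(x,\hbar)$, and exact forms have zero expansion. So the $\hat y^k\chi$ are linearly dependent over $\C(x,\hbar)$.
\end{proof}

This proves Theorem~\ref{t:main}(a).

\subsection{Divergence of the models}

For a model curve, the only pole of $\omega$ is $z=\infty$. Let $H_g^*$ be $H_g$ computed in the coordinate $1/z$. The following derivation of the Painlev\'e equations is the classical one for string equations \cite{Do}.

\begin{lem}\label{l:model}
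For each model there is $c>0$ such that $|H_g^*|\geq c^g\,g!^2$.
\end{lem}

\begin{proof}
\emph{Models $\mathrm I$ and $\mathrm I'$.} Put $\zeta=x^{1/p}$. Then $S=V+O(1/\zeta)$, with $V=p\zeta^5/5+t\zeta$ and $t=\mp3u^2$. The generator of $\M(\infty)$ is
\[
\chi=\zeta^{(1-p)/2}e^{V/\hbar}(1+f/\zeta+\cdots),\qquad f=f_0(t)/\hbar+H^* .
\]
Let $\D=\hbar\partial_t$ and $U=-2\D f$. In some order, $x$ and $\hat y$ multiply $\chi$ by $\zeta^2+O(1/\zeta)$ and $\zeta^3+O(1/\zeta)$. By the uniqueness in Lemma~\ref{l:rh}, they act on $\chi$ as $\D^2+U$ and $\D^3+\frac32U\D+U_1$, for some $U_1$. The commutator of these operators must be $\pm\hbar$. This gives $\hbar^2U'''+6UU'=\pm4$, where primes denote $\partial_t$.

By homogeneity $\hbar^2U''+3U^2=\pm4t$, and
\[
U=U_0\Bigl(1-\sum_{g\geq1}w_g\bigl(-\hbar^2/(U_0t^2)\bigr)^g\Bigr),\qquad 3U_0^2=\pm4t .
\]
Substitution gives
\[
w_1=\tfrac1{24},\qquad w_{g+1}=\frac{25g^2-1}{24}\,w_g+\frac12\sum_{i+j=g+1}w_iw_j .
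\]

\emph{Model $\mathrm{II}$.} Here $S=V+t^2/(4x)+\cdots$ at $z=\infty$, with $V=x^3/3+tx$ and $t=-2u$. Let $\chi_1$ and $\chi_2$ generate $\M([\infty])$ and $\M([0])$, normalized by
\begin{align*}
\chi_1&=e^{V/\hbar}(1+f/x+\cdots),&\chi_2&=e^{V/\hbar}(p/x+\cdots)&&\text{at }z=\infty,\\
\chi_1&=q/x+\cdots,&\chi_2&=1+\cdots&&\text{at }z=0 .
\end{align*}
In this paragraph $p$ and $q$ denote functions of $t$ and $\hbar$, and $f=t^2/(4\hbar)+H^*$. Uniqueness gives $x\chi_1=\D\chi_1+q\chi_2$ and $\D\chi_2=p\chi_1$. In particular $\D f=-pq$. It then gives
\[
\hat y\chi_1=(\D^2+t+2pq)\chi_1,\qquad \hat y\chi_2=p\,\D\chi_1-(\D p)\chi_1 .
\]
The coefficients of $1/x$ at $z=0$ yield $\hbar^2q''+(t+2pq)q=0$ and $pq'=qp'$. Hence $v=-pq=\D f$ satisfies $\hbar^2v'''=12vv'-4tv'-2v$.

Write $v=t/2-\sum_{g\geq1}w_g\hbar^{2g}t^{1-3g}$. The equation for $q$ gives $w_1=1/8$, and for $g\geq2$
\[
w_g=\frac{(3g-2)(3g-4)}2\,w_{g-1}+\frac{3g-2}{g-1}\sum_{i+j=g}w_iw_j .
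\]

In both recursions all terms are positive, so $w_g\geq c^gg!^2$. The function $H_g^*$ is a monomial in $t$, and its derivative equals $w_g$ up to a factor exponential in $g$.
\end{proof}

\begin{lem}\label{l:scale}
Let a family degenerate to a model of weights $(p,q)$, and put $m=p+q$. For $2g-2+n>0$, the form $\epsilon^{m(2g-2+n)}W_{g,n}(\epsilon w_1,\dots,\epsilon w_n)$ tends to the differential $W_{g,n}^*$ of $(x_*,y_*)$. The function $\epsilon^{m(2g-1)-1}H_g$ is holomorphic at $\epsilon=0$. Its value there is $H_g^*$ times a nonzero constant independent of $g$.
\end{lem}

\begin{proof}
Compute the residues near $z=0$ in the coordinate $w$, and the others in the coordinate $z$. In either coordinate, and with mixed arguments, $W_{0,2}$ is holomorphic in $\epsilon$. By \eqref{e:deg}, the recursion kernels near $z=0$ are $\epsilon^{-m}$ times a holomorphic deformation of those of the model. The other kernels are holomorphic in $\epsilon$.

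By induction, $\epsilon^{m(2g-2+n)}W_{g,n}$ is holomorphic in $\epsilon$ for arguments of either kind, and the residues away from $z=0$ contribute $O(\epsilon^m)$ to it. This proves the first claim.

For $n=1$, the residues near $z=0$ give a residueless rational form in $w$, which is $(H_g^*+O(\epsilon))\,d(1/w)+O(w^{-3})\,dw$ at infinity. At $w=\beta_1/\epsilon$ it equals $\epsilon(H_g^*+O(\epsilon))\,d(1/z)$. As $m\geq3$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(b)}

Suppose that a curve in $\PP^\circ$ has a convergent wave-function, and that its residues $\theta$ are as in Lemma~\ref{l:fibre}. Let $Z$ be the component of $\rho^{-1}(\theta)$ containing it. Then $Z^\circ=Z\cap\PP^\circ$ is a connected manifold. For $g\geq2$, consider on $Z^\circ$ the plurisubharmonic functions
\[
u_g=\max\Bigl(0,\frac{\log|H_g|}{2g\log g}\Bigr).
\]
By \eqref{e:gev} they are locally uniformly bounded, and $\limsup u_g\leq1$. By Theorem~\ref{t:prop}, $\limsup u_g=0$ on a nonempty open set.

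The upper semicontinuous regularization of $\limsup u_g$ is plurisubharmonic \cite[Ch.~2]{Kl}. By the maximum principle, it is less than $1$ everywhere. Hartogs' lemma then gives, on each compact subset of $Z^\circ$,
\[
|H_g|\leq g^{2(1-\delta)g}\qquad\text{for some $\delta>0$ and all large $g$.}
\]

Choose an arc in $Z$ transverse to $\CC$, with parameter $\epsilon^2$, that lies in $Z^\circ$ for $0<|\epsilon|\leq\epsilon_0$. Apply the bound on the circle $|\epsilon|=\epsilon_0$. Lemma~\ref{l:scale} and the maximum principle give $|H_g^*|\leq C^gg^{2(1-\delta)g}$. This contradicts Lemma~\ref{l:model}.

So the residue vectors of curves with a convergent wave-function lie in a proper subvariety of $\Theta$. They form a cone, because rescaling $y$ amounts to rescaling $\hbar$. Hence a nonzero homogeneous polynomial vanishes on them. \qed

\subsection{Proof of Theorem \ref{t:all}}

For each $d$, consider the curves \eqref{e:par} with generic ramification for which $\psi_{\beta_1}$ is annihilated by an operator of total degree at most $d$ in $x,\hat y,\hbar$. They are defined by the vanishing of minors, so they form a Zariski closed subset. We must show that it is proper.

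Suppose it is not. Take a general arc transverse to the hypersurface of Lemma~\ref{l:cusp}. As in Proposition~\ref{p:geom}, it degenerates to I or $\mathrm I'$. Lemma~\ref{l:scale} still applies, since the kernels at the additional ramification points are holomorphic in $\epsilon$.

Put $X=(x-x_0)/\epsilon^p$ and $\hbar_1=\hbar/\epsilon^5$, and divide $\psi_{\beta_1}$ by $\exp\bigl(\hbar^{-1}\int(y_0+\lambda x)\,dx\bigr)$. The result is annihilated by an operator of degree at most $d$ in $X,\hbar_1\partial_X,\hbar_1$. By Lemma~\ref{l:scale}, its logarithmic derivative tends, order by order in $\hbar_1$, to that of the wave-function $\psi_\infty$ of the model.

Normalize the operators and pass to a convergent subsequence. We find that the model has a simple wave-function. But I and $\mathrm I'$ are nondegenerate with $\nu=1$, and their polygons are non-cyclic triangles with an interior point. This contradicts Theorem~\ref{t:main}(b). \qed

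\section{Some examples}\label{s:ex}

\subsection{$x^7y^2-x-1=0$}

The Newton polygon has vertices $(0,0)$, $(1,0)$, $(7,2)$ and no interior point, and the curve avoids the origin. So it is admissible in the sense of \cite[Def.~2.7]{BE}. Take
\[
x=\frac1{z^2-1},\qquad y=z(z^2-1)^3 .
\]
The curve is nondegenerate, and $\omega=-2z^2(z^2-1)\,dz$ has one pole. The completed polygon has vertices $(0,0)$, $(3,0)$, $(7,2)$. It has the interior point $(4,1)$ and is not cyclic. So no $\psi_b$ is convergent, and the main theorem of \cite{BE} fails for this curve.

The failure can also be seen directly. For $b=-1$ and $X=1/x$, the equation of \cite[Lem.~5.14]{BE} is
\[
\hbar^2(\psi''-2\psi'/X)=(X^3+X^2-\hbar)\psi .
\]
On the sheet of $b$ it gives
\[
\hbar\psi'/\psi=(X+\cdots)+\hbar\Bigl(\frac X{16}+\cdots\Bigr)+\hbar^2\Bigl(\frac1{32X}+\cdots\Bigr)+\cdots,
\]
whereas the $W_{g,n}$ are regular at $b$. The cause is a node of the curve in $T^*\mathbb P^1$ over $x=\infty$. The recursion kernel has poles there, and the proof of \cite[Lem.~4.7]{BE} assumes that it has none at unramified punctures.

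\subsection{$x^2y^3=Q(y)^2$}

Let $Q$ be a general polynomial of degree $d\geq1$, and take $x=Q(z^2)/z^3$, $y=z^2$. The polygon is cyclic with $d$ interior points, and the curve has $d$ nodes. All its wave-functions are simple.

\subsection{$9x^3y^2=(x-1)(2x+1)^2$}

Take $x=1/(1-z^2)$ and $y=z^3/3-z$. The curve is nondegenerate with $\nu=3$ and $R=\{0\}$. Its polygon has vertices $(0,0)$, $(3,0)$, $(3,2)$, has an interior point, and is not cyclic. However, $S=-\frac23z^3/(1-z^2)$ is rational, so $\theta=0$.

Since $S$ is odd and vanishes only at $z=0$, the series $\alpha_0(2\hbar/3S)\sqrt{dz}$ lies in $\M(\infty)$. Thus $\psi_\infty$ is $x^{-5/6}$ times a solution of the Airy equation in $X=(x-1)x^{-1/3}$, and it is simple. So the condition $F_\Delta(\theta)\neq0$ cannot be dropped.

\subsection{Matrix models}

The one-cut curve of the Hermitian matrix model with a potential of degree $d+1$ is
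\[
x=\alpha+\gamma(z+1/z),\qquad y=\sum_{k=1}^du_kz^k .
\]
The genus zero curve of the two-matrix model with potentials of degrees $d_1+1$ and $d_2+1$ is
\[
x=\gamma z+\sum_{k=0}^{d_2}a_kz^{-k},\qquad y=\gamma/z+\sum_{k=0}^{d_1}b_kz^k .
\]
In both cases $\nu=2$, and the residue is the 't~Hooft parameter, which is nonzero. The polygons have $d-1$ and $d_1d_2-1$ interior points, and they are not cyclic when these numbers are positive.

Assume that the zeros of $dx$ are simple and are not zeros of $dy$. After a translation of $x$, Theorem~\ref{t:main}(b) applies to every non-Gaussian curve of this kind. None of them has a quantum curve that converges in $\hbar$.

\end{document}
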